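\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}{|\!|\!|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{\bf Cut Finite Element Exterior Calculus on Surfaces and Embedded Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a stable cut finite element discretization of the entire de Rham
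complex on a smooth closed manifold embedded in $\IR^N$. It uses the traces of the
standard finite element differential forms on an unfitted background mesh. In
particular it provides $H(\mathrm{div})$- and $H(\mathrm{curl})$-conforming trace
methods on surfaces. The dimension, codimension, form degree, and polynomial degree
are arbitrary, and the stabilization changes only the inner products. We prove that
the discrete complex has exactly the cohomology of the manifold and satisfies a
Poincar\'e inequality that is uniform in the mesh size $h$ and in the position of the
manifold. For the mixed Hodge--Laplace problem we obtain optimal order error
estimates, including the geometric error, a condition number bound $O(h^{-2})$, and
convergence of the spectrum without spurious eigenvalues. On unstructured simplicial
meshes the cut elements can have the wrong topology, and we show that selecting the
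unknowns by vertices corrects this. On Cartesian grids we show that the cut elements
always suffice. As an application we obtain an unfitted surface Stokes method whose
velocity is $H^1$-conforming, exactly tangential, exactly divergence free, and
independent of the pressure.
\end{abstract}

\section{Introduction}

\paragraph{CutFEM for Surface Problems in Mixed Form.}
A cut, or trace, finite element method solves an equation on a surface
$\Gamma\subset\IR^3$ using restrictions of finite element functions from a three
dimensional mesh. The existing theory is built on Lagrange elements and their
discontinuous counterparts. Darcy flow, Maxwell's equations, and incompressible flow
are more naturally discretized with spaces that form a complex. The background mesh
carries such a complex,
\begin{equation}\label{eq:bulk}
\text{Lagrange}\xrightarrow{\ \mathrm{grad}\ }\text{N\'ed\'elec}
\xrightarrow{\ \mathrm{curl}\ }\text{Raviart--Thomas}
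\xrightarrow{\ \mathrm{div}\ }\text{discontinuous},
\end{equation}
and it can be pulled back to $\Gamma$. For instance, if $\nu$ is the unit normal and
$v$ is a N\'ed\'elec field, then $\nu\times v$ is tangential, belongs to
$H(\mathrm{div}_\Gamma)$, and has surface divergence $-\nu\cdot\operatorname{curl}v$.

For the Laplace--Beltrami problem in primal form, conformity implies stability. For
mixed problems it does not. The discrete complex must also have the right cohomology
and a uniform Poincar\'e constant, and eigenvalue problems require discrete
compactness in addition \cite{AFW06,AFW10}. The purpose of this paper is to obtain
these properties for arbitrary cuts.

\paragraph{Previous Work on Stabilization and Compatible Spaces.}
Trace finite elements are due to Olshanskii, Reusken, and Grande \cite{ORG09}. Their
conditioning is controlled by a face penalty for linear elements \cite{BHL15}, and by
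a normal gradient penalty for elements of any order \cite{BHLM18,GLR18}. Larson and
Zahedi \cite{LZ} combine the face penalty with normal derivatives evaluated on the
surface and treat any order and codimension. Their work is our starting point. These
results concern the first space in \eqref{eq:bulk}.

Demlow \cite{Dem24} points out that it is not clear how to obtain
$H(\mathrm{div})$-conforming methods by restricting bulk spaces. He develops instead
a quasi-trace method, in which mixed elements are built on the anisotropic surface
triangulation cut out by the background mesh. This is the closest earlier work. On
fitted surface meshes finite element exterior calculus was established by Holst and
Stern \cite{HS12}. For cut \emph{bulk} domains, Frachon, Hansbo, Nilsson, and Zahedi
\cite{FHNZ24} found a stabilization that preserves the divergence constraint, and Di
Pietro, Droniou, and Nilsson \cite{DDN25} stabilize the inner products of the whole
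complex. We adopt this idea. The extension of forms by closest point pullback is used
with finite differences in \cite{CPEC}. For the surface Stokes problem, trace methods
use Taylor--Hood pairs and impose tangentiality and incompressibility weakly
\cite{JORZ21,OS26}, while the divergence conforming methods \cite{BDL20,LLS20,DK26}
use fitted meshes. To our knowledge no uniformly stable complex of trace finite
elements has been available, even for surfaces in $\IR^3$.

\paragraph{New Contributions.}
Let $\Gamma$ be a smooth closed manifold of dimension $n$ in $\IR^N$. From the
standard forms of degree $r\geq1$ on a simplicial or Cartesian background mesh we
obtain a complex $(V_h^k,d)$ with stabilized inner products $(\cdot,\cdot)_h$. We
prove the following for every form degree $k$ and all sufficiently small $h$, with
constants that are independent of the cut.
\begin{itemize}
\item The cohomology of $(V_h^k,d)$ is that of $\Gamma$, and the Poincar\'e constant
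is bounded (Theorem~\ref{thm:poincare}).
\item The matrix of the mixed Hodge--Laplace problem has condition number $O(h^{-2})$
(Theorem~\ref{thm:cond}), and all variables converge with order $h^r$
(Theorem~\ref{thm:error}).
\item The nonzero eigenvalues satisfy
$|\lambda_{j,h}^{-1/2}-\lambda_j^{-1/2}|\lesssim h$ uniformly in $j$, and each of
them converges with order $h^{2r}$ up to the geometric error
(Theorem~\ref{thm:eig}).
\item With smooth splines and exact geometry we obtain a conforming, tangential,
divergence free, and pressure robust Stokes method on surfaces of any genus
(Theorem~\ref{thm:stokes}).
\end{itemize}
Two difficulties have no counterpart in the scalar theory. First, the extension that
is constant in the normal directions does not commute with $d$, so a componentwise
penalty on normal derivatives is unsuitable. We penalize instead the contractions of
$v$ and $dv$ with the normals. This is consistent, requires no curvature information,
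and gives control of $v$ by Cartan's formula.

Second, the discrete complex sees the topology of the active mesh, and no inner
product can change that. We show how to choose the unknowns so that every small cycle
bounds a small chain. From this we derive the identity
\begin{equation}\label{eq:intro}
v-E_h\tr v=dH_hv+H_hdv,\qquad \|H_hv\|_h\lesssim h\|v\|_h,
\end{equation}
where $\tr$ is the trace and $E_h$ is a commuting interpolant. Identity
\eqref{eq:intro} takes the place of the bounded cochain projection of the fitted
theory.

\paragraph{Outline.}
Sections 2 and 3 state the problem and the method. Section 4 treats traces and
interpolation, Section 5 the stabilization, and Section 6 the topology of the active
complex. Section 7 contains \eqref{eq:intro}, the Poincar\'e inequality, and the
condition number estimate. The error estimates are proved in Section 8, the Stokes
problem is treated in Section 9, and Section 10 discusses the scope of the results.

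\section{The Hodge--Laplace Problem on a Manifold}

\paragraph{The Manifold.}
Let $\Gamma\subset\IR^N$ be a smooth compact submanifold without boundary, of
dimension $n\geq1$ and codimension $c=N-n\geq1$. Let $\rho$ be the distance to
$\Gamma$, let $U_t=\{\rho<t\}$, and let $\mcN_x$ be the normal space at $x\in\Gamma$.
Fix $t_0>0$ such that the closest point map $p$ is smooth on $\overline{U_{t_0}}$. We
write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of differential
forms on $\Gamma$, and $\|\cdot\|_m$ for the $H^m$ norm.

A $k$-form $u$ on $\Gamma$ is extended by pullback, $u^e=p^*u$. Then
\begin{equation}\label{eq:ext}
du^e=(du)^e,\qquad \|u^e\|_{H^m(U_t)}\lesssim t^{c/2}\|u\|_m,\quad 0<t\leq t_0 .
\end{equation}
Let $\iota_\nu$ denote contraction with the vector $\nu$, and let $W_z$ be the shape
operator in the direction $z\in\mcN_x$, which is linear in $z$. The derivative
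$Dp(x+z)$ annihilates $\mcN_x$ and maps $(I-W_z)\tau$ to $\tau$ for tangent vectors
$\tau$. Therefore, for $\nu,z\in\mcN_x$ with $|z|<t_0$,
\begin{gather}
\iota_\nu u^e(x+z)=0,\qquad \iota_\nu du^e(x+z)=0,\label{eq:basic}\\
u^e(x+z)\big((I-W_z)\tau_1,\dots,(I-W_z)\tau_k\big)=u(x)(\tau_1,\dots,\tau_k).
\label{eq:fiber}
\end{gather}

\paragraph{The Problem.}
Let $H\Lambda^k$ be the space of $k$-forms with $u,du\in L^2$, and let $\delta$ be
the adjoint of $d$. We use the Hodge decomposition $L^2=\fB\oplus\fH\oplus\fB^*$ into
exact, harmonic, and coexact forms, with orthogonal projections $P_\fB$, $P_\fH$,
$P_{\fB^*}$. Harmonic forms are smooth. Given a $k$-form $f\in L^2$, find
$(\sigma,u,q)\in H\Lambda^{k-1}\times H\Lambda^k\times\fH^k$ with $u\perp\fH^k$ such
that
\begin{equation}\label{eq:problem}
(\sigma,\tau)-(u,d\tau)=0,\qquad (d\sigma,v)+(du,dv)+(q,v)=(f,v)
\end{equation}
for all $\tau\in H\Lambda^{k-1}$ and $v\in H\Lambda^k$. The case $k=0$ is the
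Laplace--Beltrami problem, $k=1$ contains the Maxwell operator, and, for oriented
$\Gamma$, $k=n$ is Darcy's problem.

Let $G$ be the pseudoinverse of $d$. Thus $Gf\in\fB^*$ and $dGf=P_\fB f$, while the
adjoint satisfies $G^*f\in\fB$ and $\delta G^*f=P_{\fB^*}f$. Elliptic regularity gives
\begin{equation}\label{eq:reg}
\|Gf\|_{m+1}+\|G^*f\|_{m+1}\lesssim\|f\|_m,\qquad m\geq0,
\end{equation}
and the solution of \eqref{eq:problem} is
\begin{equation}\label{eq:solution}
\sigma=Gf,\quad d\sigma=P_\fB f,\quad u=(G^*G+GG^*)f,\quad du=G^*f,\quad q=P_\fH f .
\end{equation}

\section{The Method}

\subsection{The Mesh and Finite Element Spaces}
Fix $r\geq1$. Elements are closed sets. We consider two types of background spaces.
In both, each degree of freedom $\ell_a$ is attached to a \emph{cell}, and $x_a$
denotes a point of that cell.

\begin{itemize}
\item \emph{Simplicial meshes, case (S):} The mesh is a shape regular, quasi-uniform
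triangulation of a domain containing $U_{t_0}$, with maximal diameter $h$. The local
space is $\mcP^k=\mcP_r^-\Lambda^k$ \cite{AFW06}, which for $N=3$ gives
\eqref{eq:bulk}. The cells are the simplices $S$ of all dimensions $s$. For $s\geq k$
the degrees of freedom attached to $S$ are
\begin{equation}\label{eq:dofs}
v\mapsto h^{-k}\int_S v\wedge\eta,\qquad \eta\in\mcP_{r+k-s-1}\Lambda^{s-k}(S),
\end{equation}
where $\eta$ runs through a basis that is fixed in barycentric coordinates.

\item \emph{Cartesian grids, case (C):} The elements are cubes of side $h$, and we
choose coordinates in which they are $hj+[0,h]^N$, $j\in\IZ^N$. Let $\mu\in\{1,r\}$.
Let $B_i$ be the B-splines of degree $r$ with knots $h\IZ$ of multiplicity $\mu$,
numbered so that $B_{\mu j},\dots,B_{\mu j+r}$ are nonzero on $(hj,hj+h)$, and put
$\widetilde B_i=h\sum_{l\geq i}B_l'$. The basis $k$-forms are the products of $k$
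factors $\widetilde B_i(x_l)\,dx_l$ and $N-k$ factors $B_i(x_l)$ \cite{BRSV11}, and
$\mcP^k$ is the corresponding space of tensor product polynomial forms. The choice
$\mu=r$ gives the usual hexahedral elements, and $\mu=1$ gives splines of maximal
smoothness.

We attach $B_i$ to the point $ih/\mu$ and $\widetilde B_i$ to the interval
$[(i-1)h/\mu,ih/\mu]$, so that the cells are those of the lattice $(h/\mu)\IZ^N$. The
degrees of freedom are tensor products of the standard local dual functionals
$\beta_i$ of $B_i$ and of the functionals
$w\mapsto h^{-1}(\beta_i-\beta_{i-1})(\int w)$, which are dual to $\widetilde B_i$.

\item \emph{Common properties:} For continuous forms,
$|\ell_a(v)|\lesssim\|v\|_{L^\infty(B(x_a,Ch))}$. The degrees of freedom of an element
$T$ are unisolvent on $\mcP^k$, their maximum is equivalent to the $L^\infty(T)$ norm
on this space, and $\mcP^k$ contains all forms of polynomial degree $r-1$. Finally,
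for smooth forms,
\begin{equation}\label{eq:incidence}
h\,\ell_a(dv)=\sum_b\partial_{ab}\,\ell_b(v),
\end{equation}
where $b$ is attached to the cell of $a$ or to one of its faces, and $\partial_{ab}$
depends only on the combinatorics and the vertex numbering. In case (S) this is
Stokes' theorem. In case (C), $\partial$ is the cubical boundary operator.

\item \emph{The discrete manifold:} Let $\Gamma_h=g(\Gamma)$ be an approximation of
$\Gamma$ as in A1 below. Let $\mcT_h$ be the set of elements that meet $\Gamma_h$,
called cut elements, and let $\mcF_h$ be the set of $(N-1)$-faces shared by two of
them.

\item \emph{The active complex:} In case (C), $K_h$ consists of the cells that carry
the degrees of freedom of the cut elements. Its underlying set is
\begin{equation}\label{eq:KC}
|K_h|=\bigcup\big\{hj+[0,rh/\mu]^N:\ hj+[0,h]^N\in\mcT_h\big\}.
\end{equation}
In case (S) we fix $L>1$ and let
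\begin{equation}\label{eq:KS}
K_h=\{\text{simplices of any dimension with all vertices within distance $Lh$ of }
\Gamma_h\}.
\end{equation}
A degree of freedom is \emph{active} if its cell belongs to $K_h$. It is \emph{extra}
if it is active but belongs to no cut element, which happens only in case (S).

\item \emph{The finite element spaces:} $V_h^k$, $0\leq k\leq N$, is the space of
vectors $v=(v_a)$ of values of the active degrees of freedom of $k$-forms. Since
$K_h$ contains the faces of its cells, \eqref{eq:incidence} defines
$d:V_h^k\to V_h^{k+1}$, with $dd=0$. For $T\in\mcT_h$ let $v_T\in\mcP^k$ be the
polynomial form determined by the values that belong to $T$. We regard it as defined
on $\IR^N$, and note that $(dv)_T=dv_T$. On the cut elements $v$ is thus an ordinary
finite element form. Its \emph{trace} is the form on $\Gamma$ given by
\begin{equation}
\tr v=g^*v_T\quad\text{on }g^{-1}(T),\qquad T\in\mcT_h .
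\end{equation}
\end{itemize}

\subsection{The Finite Element Method}

\paragraph{Method.}
Let $\fH_h^k$ be the space of $v\in V_h^k$ that satisfy $dv=0$ and are orthogonal to
$dV_h^{k-1}$ in the inner product $(\cdot,\cdot)_h$ below. Find
$(\sigma_h,u_h,q_h)\in V_h^{k-1}\times V_h^k\times\fH_h^k$ with $u_h\perp\fH_h^k$
such that
\begin{equation}\label{eq:method}
(\sigma_h,\tau)_h-(u_h,d\tau)_h=0,\qquad
(d\sigma_h,v)_h+(du_h,dv)_h+(q_h,v)_h=l_h(v)
\end{equation}
for all $\tau\in V_h^{k-1}$ and $v\in V_h^k$.

\paragraph{Forms.}
Let $(v,w)_{\Gamma_h}$ be the $L^2$ product of the pullbacks of $v$ and $w$ to
$\Gamma_h$, which is zero for $k>n$. We set $l_h(v)=(f^e,v)_{\Gamma_h}$ and
\begin{equation}
(v,w)_h=(v,w)_{\Gamma_h}+s_h(v,w),\qquad s_h=s_{h,F}+s_{h,\Gamma}+s_{h,E},
\end{equation}
where the three symmetric forms are given by
\begin{align}
s_{h,F}(v,v)&=\sum_{F\in\mcF_h}\sum_{j=0}^r h^{2j+1-c}\,
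\|[D_{n_F}^jv]\|_{L^2(F)}^2,\label{eq:sF}\\
s_{h,\Gamma}(v,v)&=\sum_{T\in\mcT_h}\sum_{j=0}^{\bar r}h^{2j}\int_{T\cap\Gamma_h}
|D_\nu^j\iota_\nu v_T|^2+h^2|D_\nu^j\iota_\nu dv_T|^2,\label{eq:sG}\\
s_{h,E}(v,v)&=h^n\sum_{a\text{ extra}}|v_a-\ell_a(v_{T(a)})|^2.\label{eq:sE}
\end{align}
In \eqref{eq:sF}, $[D_{n_F}^jv]$ is the jump of the $j$th normal derivative of all
Cartesian components. In \eqref{eq:sG}, $\bar r$ bounds the total degree in $\mcP^k$,
so that $\bar r=r$ in case (S) and $\bar r=Nr$ in case (C). The symbol
$D_\nu^j\iota_\nu v$ stands for the array of all
$D_{\nu_{i_1}}\cdots D_{\nu_{i_j}}\iota_{\nu_{i_0}}v$, where $\nu_1,\dots,\nu_c$ is an
orthonormal basis of the normal space of $\Gamma_h$ at the point of evaluation. These
vectors are held constant in the differentiation, and the norm of the array does not
depend on the basis. In \eqref{eq:sE}, $T(a)$ is any cut element with
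$\operatorname{dist}(x_a,T(a))\lesssim h$. Penalties of this last type are used for
bulk problems in \cite{BNV22}. Each term may be multiplied by a fixed positive
parameter.

\begin{rem}
For a scalar function, $\iota_\nu dv=D_\nu v$. Hence, apart from the extra unknowns
and up to equivalent face terms, $(dv,dw)_h$ is the bilinear form of \cite{LZ} with
$\gamma=0$.
\end{rem}

\subsection{Assumptions}
\begin{enumerate}
\item[\bf A1.] The map $g:\Gamma\to U_{t_0}$ is Lipschitz, $p\circ g=\mathrm{id}$, and
\begin{equation}
\|g-\mathrm{id}\|_{L^\infty(\Gamma)}+h\|D(g-\mathrm{id})\|_{L^\infty(\Gamma)}
\lesssim h^{r+1}.
\end{equation}
The method uses only the set $\Gamma_h$, and $\Gamma_h=\Gamma$ is allowed.
\item[\bf A2.] In case (S) with $c\geq2$ we have $L\geq L_0$, where $L_0$ depends only
on $N$ and the mesh regularity, see Lemma~\ref{lem:acyclic}. For $c=1$ every $L>1$ is
allowed.
\end{enumerate}
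Throughout, $h\leq h_0$ with $h_0$ sufficiently small. The number $h_0$ and the
constants in $\lesssim$ and $\sim$ depend on $\Gamma$, $r$, $L$, the mesh regularity,
and the constants in A1 and in the definition of $s_h$. They do not depend on $h$ or
on the position of the mesh relative to $\Gamma$.

\section{Preliminary Results}

\subsection{Norms and Traces}
We write
\begin{equation}
\|v\|_h^2=(v,v)_h,\qquad \|v\|_{s_h}^2=s_h(v,v),\qquad |v|_h^2=h^n\sum_av_a^2 .
\end{equation}
By \eqref{eq:incidence}, $|dv|_h\lesssim h^{-1}|v|_h$.

\begin{lem}\label{lem:trace}
For $v\in V_h^k$ the trace is well defined almost everywhere, and
\begin{equation}
\tr v\in H\Lambda^k,\qquad d\tr v=\tr dv,\qquad \|\tr v\|\lesssim|v|_h .
\end{equation}
\end{lem}
\begin{proof}
Set the inactive degrees of freedom to zero. The resulting form on the background
mesh is a finite sum of terms $\phi_0\,d\phi_1\wedge\dots\wedge d\phi_k$ with
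continuous piecewise polynomials $\phi_i$. In case (S) this holds because the space is
spanned by products of hat functions and Whitney forms, and in case (C) it follows
from the definition of $\widetilde B_i$. The function $\phi_i\circ g$ is Lipschitz. On
$g^{-1}(T)$ it agrees with $(\phi_i)_T\circ g$, so their differentials agree almost
everywhere on that set. Hence $\tr v$ is the sum of the terms
$(\phi_0\circ g)\,d(\phi_1\circ g)\wedge\dots\wedge d(\phi_k\circ g)$, even if
$\Gamma_h$ contains part of a face. The rule
$d(\psi_0\,d\psi_1\wedge\dots\wedge d\psi_k)=d\psi_0\wedge\dots\wedge d\psi_k$ holds
weakly for Lipschitz functions, by mollification, and gives $d\tr v=\tr dv$. The bound
follows from $|g^{-1}(T)|\lesssim h^n$.
\end{proof}

With $z=g(x)-x\in\mcN_x$ we have
\begin{equation}\label{eq:Dg}
Dg\,\tau=(I-W_z)\tau+\nu_\tau,\qquad \nu_\tau\in\mcN_x,\quad
|\nu_\tau|\lesssim h^r|\tau| .
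\end{equation}
The metrics of $\Gamma$ and $\Gamma_h$ therefore differ by $O(h^{r+1})$. Put
$\epsilon_h=h^{r+1}$ in general and $\epsilon_h=0$ if $\Gamma_h=\Gamma$. Since
$g^*f^e=f$, we obtain
\begin{equation}\label{eq:metric}
|(v,w)_{\Gamma_h}-(\tr v,\tr w)|\lesssim\epsilon_h|v|_h|w|_h,\qquad
|l_h(v)-(f,\tr v)|\lesssim\epsilon_h\|f\|\,|v|_h .
\end{equation}

\subsection{Interpolation}
As in the construction of smoothed projections \cite{CW08}, we mollify before
interpolating. Let $\chi$ be smooth and supported in the unit ball, with integral one
and vanishing moments of orders $1,\dots,\bar r$, and put $\chi_h=h^{-N}\chi(\cdot/h)$.
For a $k$-form $u\in L^2$ on $\Gamma$ define $E_hu\in V_h^k$ by
\begin{equation}
(E_hu)_a=\ell_a(\chi_h*u^e).
\end{equation}
From \eqref{eq:ext}, \eqref{eq:incidence}, and
$|(E_hu)_a|\lesssim h^{-N/2}\|u^e\|_{L^2(B(x_a,Ch))}$ we get
\begin{equation}\label{eq:E}
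|E_hu|_h\lesssim\|u\|,\qquad E_h1=1,\qquad dE_hu=E_hdu\quad\text{for }u\in H\Lambda^k .
\end{equation}
For $T\in\mcT_h$ let $B_T$ be a ball of radius $Ch$ centered in $T$, where the fixed
constant $C$ is large enough for all local arguments below. Put $e_T=(E_hu)_T-u^e$.
The map $u^e\mapsto(E_hu)_T$ is defined and bounded on all of $L^2(B_T)$ and
reproduces polynomial forms of degree $r-1$. The Bramble--Hilbert lemma and inverse
inequalities give
\begin{equation}\label{eq:BH}
\sum_{j=0}^mh^j\|D^je_T\|_{L^2(B_T)}\lesssim h^m\|u^e\|_{H^m(B_T)},\qquad 1\leq m\leq r.
\end{equation}
By bounded overlap and \eqref{eq:ext},
\begin{equation}\label{eq:BHsum}
h^{-c}\sum_{T\in\mcT_h}\big(\|e_T\|_{L^2(B_T)}^2+h^2\|De_T\|_{L^2(B_T)}^2\big)
\lesssim h^{2m}\|u\|_m^2 .
\end{equation}
In place of a trace inequality, which is not available in high codimension, we use
that polynomials $Q$ of bounded degree on $\mcN_x$ satisfy
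\begin{equation}\label{eq:normalinv}
h^{2j}|D^jQ(z_0)|^2\lesssim h^{-c}\int_{|z|\leq h}|Q(z)|^2\,dz,\qquad |z_0|\leq h .
\end{equation}

\begin{lem}\label{lem:interp}
For $0\leq m\leq r$ we have $\|u-\tr E_hu\|\lesssim h^m\|u\|_m$.
\end{lem}
\begin{proof}
The case $m=0$ follows from \eqref{eq:E}. Let $m\geq1$ and, by density, let $u$ be
smooth. Fix $x\in g^{-1}(T)$ and unit tangent vectors $\tau_i$. By \eqref{eq:fiber},
\[
Q(z)=e_T(x+z)\big((I-W_z)\tau_1,\dots,(I-W_z)\tau_k\big)
\]
is a polynomial in $z\in\mcN_x$. By \eqref{eq:Dg}, $Q(g(x)-x)$ differs from
$(\tr E_hu-u)(x)(\tau_1,\dots,\tau_k)$ by at most $Ch^r\|(E_hu)_T\|_{L^\infty(T)}$.
Apply \eqref{eq:normalinv}, integrate over $x\in g^{-1}(T)$, sum over $T$, and use
\eqref{eq:BHsum} and \eqref{eq:E}.
\end{proof}

\section{Properties of the Stabilization Term}

\paragraph{Properties.}
The later sections use only the following two properties of the symmetric positive
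semidefinite form $s_h$.
\begin{enumerate}
\item[\bf P1.] For $v\in V_h^k$ and $0\leq k\leq N$, we have $\|v\|_h\sim|v|_h$.
\item[\bf P2.] For $u\in H^m$ and $0\leq m\leq r$, we have
$\|E_hu\|_{s_h}\lesssim h^m\|u\|_m$.
\end{enumerate}

\paragraph{Verification of P1.}
The upper bound follows from inverse inequalities and
$|T\cap\Gamma_h|\lesssim h^n$. For the lower bound we divide the work between the face
and surface terms as in \cite{LZ}. Fix $T\in\mcT_h$ and $x\in g^{-1}(T)$, and let
$\omega=g(\Gamma\cap\overline{B(x,h)})$.

\emph{Step 1.} The set $\omega$ is connected, and the elements containing a given
point are connected through faces. Hence the boundedly many elements $T'$ that meet
$\omega$ are connected through faces in $\mcF_h$. The difference of the polynomials on
the two sides of a face equals its Taylor expansion of order $r$ in the direction
$n_F$. Summing along a chain of faces gives
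\begin{equation}\label{eq:step1}
h^n\|v_T-v_{T'}\|_{L^\infty(B_T)}^2\lesssim
\sum_{F\in\mcF_h,\,F\subset B_T}\ \sum_{j=0}^rh^{2j+1-c}\|[D_{n_F}^jv]\|_{L^2(F)}^2 .
\end{equation}

\emph{Step 2.} We claim that every $w\in\mcP^k$ satisfies
\begin{equation}\label{eq:step2}
h^n\|w\|_{L^\infty(B_T)}^2\lesssim(w,w)_\omega+\sum_{j=0}^{\bar r}h^{2j}\int_\omega
|D_\nu^j\iota_\nu w|^2+h^2|D_\nu^j\iota_\nu dw|^2,
\end{equation}
where $(w,w)_\omega$ is the part of $(w,w)_{\Gamma_h}$ over $\omega$. Suppose that
this fails along a sequence $h\to0$. Move $x$ to the origin, rescale by $h^{-1}$, and
normalize $w$. By A1, a subsequence of the rescaled sets $\omega$ converges to the
unit disc in an $n$-plane $\Pi$, with uniform convergence of the tangent spaces. In
the limit we obtain a polynomial form $w\neq0$ of degree at most $\bar r$ for which
the right-hand side vanishes. Its pullback to $\Pi$ is then zero. Taylor's formula
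shows that $\iota_\nu w$ and $\iota_\nu dw$ vanish identically for every
$\nu\perp\Pi$. Cartan's formula gives
\[
D_\nu w=\iota_\nu dw+d\iota_\nu w=0 .
\]
Thus $w$ has no normal components, is constant in the normal directions, and has zero
tangential components on $\Pi$. Hence $w=0$, a contradiction.

\emph{Step 3.} Apply \eqref{eq:step2} to $w=v_T$. On $\omega\cap T'$ replace $v_T$ by
$v_{T'}$, and bound the difference by inverse inequalities and \eqref{eq:step1}.
Summation over $T$ gives $h^n\sum_T\|v_T\|_{L^\infty(B_T)}^2\lesssim\|v\|_h^2$. This
controls the degrees of freedom of the cut elements and the numbers
$\ell_a(v_{T(a)})$. The extra degrees of freedom are then controlled by
\eqref{eq:sE}.

\paragraph{Verification of P2.}
The case $m=0$ follows from P1 and \eqref{eq:E}. Let $m\geq1$ and $v=E_hu$. Across a
face, $v_T-v_{T'}=e_T-e_{T'}$ is a polynomial. For an extra degree of freedom,
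$v_a-\ell_a(v_{T(a)})=-\ell_a(\chi_h*e_{T(a)})$, since convolution with $\chi_h$
preserves $\mcP^k$. Thus $s_{h,F}(v,v)+s_{h,E}(v,v)$ is bounded by a constant times
the left-hand side of \eqref{eq:BHsum}.

In $s_{h,\Gamma}$ we replace the normal space of $\Gamma_h$ at $g(x)$ by $\mcN_x$. By
A1 and inverse inequalities, this changes the seminorm by at most
$Ch^r|v|_h\lesssim h^r\|u\|$. For $\nu,z\in\mcN_x$, \eqref{eq:basic} gives
\[
\iota_\nu v_T(x+z)=\iota_\nu e_T(x+z),\qquad
\iota_\nu dv_T(x+z)=\iota_\nu de_T(x+z).
\]
The left-hand sides are polynomials in $z$. Apply \eqref{eq:normalinv} at
$z_0=g(x)-x$, integrate over $x\in g^{-1}(T)$, and use \eqref{eq:BHsum} once more.

\section{Topology of the Active Complex}

We first show that on a general simplicial mesh the cut elements cannot serve as the
active complex.

\begin{rem}\label{rem:counter}
In the plane let $A=(0,3)$, $P_\pm=(\pm1,1)$, $Q_\pm=(\pm3,-1)$, and $M=(0,-1)$.
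Divide the triangle $AQ_-Q_+$ into the six triangles $AP_-P_+$, $AP_\pm Q_\pm$,
$MP_\pm Q_\pm$, and $MP_-P_+$. A curve close to the horizontal axis cuts the last five
and misses the first, so the cut triangles enclose a hole. A shape regular mesh can
contain of the order of $h^{-1}$ scaled copies of this pattern along a given curve. The
finite element complex on the cut elements then has that many harmonic $1$-forms,
whatever inner product is used.
\end{rem}

On a Cartesian grid this cannot happen, for the following reason. Homology has real
coefficients, and a set is acyclic if it is nonempty and its reduced homology
vanishes.

\begin{lem}\label{lem:cubes}
Let $\mcC$ be a family of closed unit cubes of the lattice $\IZ^N$, with union $U$.
Let $B=\prod_i(a_i,b_i)$ with integers $a_i<b_i$, and let $X$ be convex. Assume that
$\emptyset\neq X\cap B\subset U$, and that every cube of $\mcC$ contained in
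$\overline B$ meets $X$. Then $U\cap B$ is acyclic.
\end{lem}
\begin{proof}
A lattice cube meets $B$ exactly when it is contained in $\overline B$. The
assumptions pass to every smaller open lattice box that meets $X$, and we use
induction on $\sum_i(b_i-a_i)$. If all sides have length at most two, every cube in
$\overline B$ contains the center of $B$, so that $U\cap B$ is star-shaped.

Otherwise we may assume that $a_1<m<m+1<b_1$ for an integer $m$. Put
\[
B_1=B\cap\{x_1<m+1\},\qquad B_2=B\cap\{x_1>m\}.
\]
If both boxes meet $X$, then so does $B_1\cap B_2$, since $X\cap B$ is connected. The
induction hypothesis applies to all three boxes, and the Mayer--Vietoris sequence
gives the claim.

In the remaining case we may assume that $B_2$ misses $X$, so that $B_1$ meets $X$. By
convexity $X\cap\overline B$ lies in the closure of $X\cap B$, and hence in
$\{x_1\leq m\}$. Every cube of $\mcC$ in $\overline B$ therefore lies in
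$\{x_1\leq m+1\}$. Moving $x_1$ linearly to $\min(x_1,m)$ is then a deformation
retraction of both $U\cap B$ and $U\cap B_1$ onto $U\cap B\cap\{x_1\leq m\}$. Since
$U\cap B_1$ is acyclic, so is $U\cap B$.
\end{proof}

\begin{lem}[Local Acyclicity]\label{lem:acyclic}
For every $R>0$ there is $R'\geq R$ such that, for all sufficiently small $h$ and all
$x\in|K_h|$, the inclusion
\[
|K_h|\cap B(x,Rh)\subset|K_h|\cap B(x,R'h)
\]
induces the zero map in reduced homology.
\end{lem}
\begin{proof}
\emph{Case (C).} By \eqref{eq:KC}, $U_h=h^{-1}|K_h|$ is the union of the family
$\mcC_h$ of unit lattice cubes that meet
\[
X_h=h^{-1}\Gamma_h+[0,r/\mu-1]^N .
\]
It suffices to prove the following for each fixed $M$ and small $h$: if an open
lattice box $B$ has sides at most $M$ and contains a closed cube of $\mcC_h$, then
$U_h\cap B$ is acyclic.

Suppose that this fails for a sequence of grids with $h\to0$. After lattice
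translations and passing to a subsequence, the box $B$ and the family $\mcC$ of cubes
of $\mcC_h$ in $\overline B$ do not depend on $h$. By A1 we may also assume that
$h^{-1}\Gamma_h$ converges locally to an affine plane $\Pi$. Then $X_h$ converges
locally to the convex set $X=\Pi+[0,r/\mu-1]^N$. Since the cubes are compact, $X$
meets every cube of $\mcC$, and in particular it meets $B$. Every point of $X\cap B$
is a limit of points of $X_h\cap B$, and thus belongs to a cube of $\mcC$.
Lemma~\ref{lem:cubes} now gives a contradiction.

\emph{Case (S).} Let $\psi$ be the piecewise linear interpolant of
$\operatorname{dist}(\cdot,\Gamma_h)-Lh$, and put $Y=\{\psi\leq0\}$. Call a vertex
inner if it belongs to $Y$, and outer otherwise. For small $h$ we have
$\Gamma\subset|K_h|\subset Y\subset U_{(L+2)h}$. A point $y\in Y$ has a positive
barycentric coordinate $\lambda_i(y)$ for at least one inner vertex $y_i$. The usual
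retraction onto a full subcomplex,
\begin{equation}\label{eq:retraction}
y\mapsto\sum_{y_i\text{ inner}}\lambda_i(y)\,y_i\Big/\sum_{y_i\text{ inner}}\lambda_i(y),
\end{equation}
is therefore a continuous map $Y\to|K_h|$. It fixes $|K_h|$ and moves points by at
most $h$.

We claim that $Y$ contains the segment from $p(y)$ to $y$ whenever $y\in Y$. Suppose
that $\psi>0$ at a point of this segment, and let $T$ be any element containing that
point. Then $T$ has an outer vertex, so $\rho\geq(L-1)h/2$ on $T$ for small $h$. In
$U_{t_0}\setminus\Gamma$ we have $|D^2\rho|\leq C$ if $c=1$, and
$|D^2\rho|\leq\rho^{-1}+C$ in general. The interpolation estimate and A1 give, on $T$,
\[
|\nabla\psi-\nabla\rho|\leq Ch\quad\text{if }c=1,\qquad
|\nabla\psi-\nabla\rho|\leq Ch+\frac{C_0}{L-1}\quad\text{in general},
\]
where $C_0$ depends only on $N$ and the mesh regularity. With $L_0=1+4C_0$ we obtain
$\nabla\psi\cdot\nabla\rho\geq1/2$. The segment has direction $\nabla\rho$, so $\psi$
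increases along it wherever $\psi>0$. This contradicts $\psi(y)\leq0$.

We can now move $|K_h|\cap B(x,Rh)$ to $\Gamma$ along these segments, and then contract
it within a geodesic ball of $\Gamma$ of radius $C(R+L)h$. This homotopy stays in $Y$.
Its composition with \eqref{eq:retraction} is a contraction within
$|K_h|\cap B(x,R'h)$.
\end{proof}

We next transfer this property to the degrees of freedom. Let $C_k$ be the dual space
of $V_h^k$, with the active functionals $\ell_a$ as an orthonormal basis, and define
$\partial\ell=h\,\ell\circ d$. We call $z\in C_k$ a \emph{cycle} if $\partial z=0$ for
$k\geq1$, or if $z(1)=0$ for $k=0$. We say that $z$ is supported in a set if this set
contains $x_a$ for every $\ell_a$ that occurs in $z$.

\begin{lem}\label{lem:fill}
For every $R$ there are $R''$ and $C$ such that the following holds for small $h$ and
$x\in|K_h|$. Every cycle $z\in C_k$ supported in $B(x,Rh)$ is of the form
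$z=\partial y$, where $y\in C_{k+1}$ is supported in $B(x,R''h)$ and $|y|\leq C|z|$.
\end{lem}
\begin{proof}
For a subcomplex $K\subset K_h$ let $C(K)$ be spanned by the degrees of freedom
attached to $K$. In case (C) this is the cellular chain complex of $K$.

In case (S) the simplicial chains are embedded in $C(K)$ by
$S\mapsto h^{-\dim S}\int_S$, and this embedding induces an isomorphism in homology.
Indeed, modulo the degrees of freedom on the boundary of a simplex $S$, the operator
$\partial$ acts on the weights in \eqref{eq:dofs} by $\eta\mapsto\pm d\eta$. The
weights form the complex
$\mcP_{r-1}\Lambda^0(S)\to\mcP_{r-2}\Lambda^1(S)\to\cdots$, which is exact except for
the constants in the first space \cite{AFW06}. The assertion follows by adding one
simplex at a time and using the five lemma.

Apply this to the subcomplexes generated by the cells that meet the balls in question.
Lemma~\ref{lem:acyclic} shows that $\partial y=z$ has a solution supported in a ball
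$B(x,R''h)$. This is a linear system of bounded size, and by \eqref{eq:incidence} its
matrix belongs to a finite set that is independent of $h$ and $x$. Its solution of
least norm therefore satisfies $|y|\leq C|z|$.
\end{proof}

\section{Poincar\'e Inequality and Condition Number Estimate}

The following result is the basis for the rest of the paper. Its proof is a
quantitative version of the acyclic carrier argument \cite{Mun84}.

\begin{thm}[Homotopy Formula]\label{thm:homotopy}
There are linear maps $H_h:V_h^k\to V_h^{k-1}$ such that, for all $k$ and all
$v\in V_h^k$,
\begin{equation}\label{eq:homotopy}
v-E_h\tr v=dH_hv+H_hdv,\qquad\|H_hv\|_h\lesssim h\|v\|_h .
\end{equation}
\end{thm}
\begin{proof}
Let $A=I-E_h\tr$. By Lemma~\ref{lem:trace} and \eqref{eq:E}, $A$ commutes with $d$
and $A1=0$. Its matrix entries are bounded, and they vanish unless
$|x_a-x_b|\lesssim h$. The transpose $A'$ thus commutes with $\partial$ and has the
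same locality.

We construct $H':C_k\to C_{k+1}$ by induction on $k$, starting from $H'=0$ on
$C_{-1}=0$, such that
\begin{equation}\label{eq:chain}
A'=\partial H'+H'\partial,\qquad |H'\ell_a|\lesssim1,\qquad
H'\ell_a\text{ is supported in }B(x_a,R_kh).
\end{equation}
Given $\ell_a\in C_k$, put $z=A'\ell_a-H'\partial\ell_a$. If $k=0$, then
$z(1)=\ell_a(A1)=0$. If $k\geq1$, the induction hypothesis gives
\[
\partial z=(A'-\partial H')\partial\ell_a=H'\partial\partial\ell_a=0 .
\]
Hence $z$ is a cycle of bounded norm, supported within distance $O(h)$ of $x_a$.
Define $H'\ell_a=y$ with $y$ from Lemma~\ref{lem:fill}. For $k=N$ that lemma says that
$z=0$. There are $N+1$ steps, so all constants and the restriction on $h$ are uniform.

The matrix of $H'$ has bounded entries and boundedly many nonzero entries in each row
and column. Its transpose $H$ is therefore bounded in $|\cdot|_h$. Transposing
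\eqref{eq:chain} gives $A=h(dH+Hd)$. We take $H_h=hH$ and use P1.
\end{proof}

Let $\delta_h$ be the adjoint of $d$ with respect to $(\cdot,\cdot)_h$. Let
$V_h=\fB_h\oplus\fH_h\oplus\fB_h^*$ be the corresponding Hodge decomposition, and let
$G_h$ be the pseudoinverse of $d$ on $V_h$.

\begin{thm}[Cohomology and Poincar\'e Inequality]\label{thm:poincare}
The trace induces an isomorphism from the cohomology of $(V_h^k,d)$ onto the de Rham
cohomology of $\Gamma$. In particular $\dim\fH_h^k$ is the $k$th Betti number of
$\Gamma$. Moreover $\|G_h\|\lesssim1$, that is,
\begin{equation}
\|v\|_h\lesssim\|dv\|_h\qquad\text{for all }v\in V_h^k\text{ orthogonal to }\ker d .
\end{equation}
\end{thm}
\begin{proof}
Let $b\in V_h^k$ satisfy $db=0$ and have an exact trace. Put
\begin{equation}\label{eq:potential}
w=E_hG\tr b+H_hb .
\end{equation}
By \eqref{eq:E} and \eqref{eq:homotopy}, $dw=E_h\tr b+dH_hb=b$ and
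$\|w\|_h\lesssim\|b\|_h$. Thus the trace is injective on cohomology. The construction
applies to every $b\in\fB_h$, which proves $\|G_h\|\lesssim1$.

For $q\in\fH^k$ the form $E_hq$ is closed, and Lemma~\ref{lem:interp} gives
$\|P_\fH\tr E_hq-q\|\lesssim h\|q\|$. For small $h$ the map $P_\fH\tr E_h$ is
therefore invertible on $\fH^k$, so the trace is surjective on cohomology.
\end{proof}

Let $\mcA_h$ be the matrix, in the basis given by the degrees of freedom, of the
symmetric form
\[
-(\sigma,\tau)_h+(u,d\tau)_h+(d\sigma,v)_h+(du,dv)_h
\qquad\text{on }V_h^{k-1}\times V_h^k .
\]
Let $\kappa(\mcA_h)$ be the ratio of its largest and smallest nonzero singular values.

\begin{thm}[Condition Number]\label{thm:cond}
The kernel of $\mcA_h$ is $\{0\}\times\fH_h^k$, and $\kappa(\mcA_h)\lesssim h^{-2}$.
The mass matrices of $(\cdot,\cdot)_h$ have uniformly bounded condition numbers.
\end{thm}
\begin{proof}
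The last statement is P1. By P1 it also suffices to study the self-adjoint operator
$(\sigma,u)\mapsto(-\sigma+\delta_hu,\ d\sigma+\delta_hdu)$ in the norm $\|\cdot\|_h$.
Its norm is $O(h^{-2})$. On its kernel, $\sigma=\delta_hu$ and
$\|\delta_hu\|_h^2+\|du\|_h^2=0$, which identifies the kernel. A right-hand side
$(f_1,f_2)$ with $f_2\perp\fH_h$ has the preimage
\[
\sigma=G_hf_2+P_{\fB_h^*}f_1-f_1,\qquad u=(G_h^*G_h+G_hG_h^*)f_2+G_h^*f_1 .
\]
By Theorem~\ref{thm:poincare} its norm is at most $C(\|f_1\|_h+\|f_2\|_h)$.
\end{proof}

\section{A Priori Error Estimates}

\subsection{The Adjoint of the Trace}
As in \cite{HS12} we compare the two complexes by means of an adjoint, although here
the trace need not be injective. Define $J_h:L^2\to V_h$ by
\begin{equation}
(J_hw,v)_h=(w,\tr v)\qquad\forall v\in V_h .
\end{equation}
By \eqref{eq:metric},
\[
(J_hw-E_hw,v)_h=(w-\tr E_hw,\tr v)-s_h(E_hw,v)+O(\epsilon_h\|w\|\,\|v\|_h).
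\]
Lemma~\ref{lem:interp} and P2 therefore give, for $0\leq m\leq r$,
\begin{equation}\label{eq:JE}
\|(J_h-E_h)w\|_h+\|w-\tr J_hw\|+\|J_hw\|_{s_h}\lesssim h^m\|w\|_m .
\end{equation}
Since the trace commutes with $d$, we also have
\begin{equation}\label{eq:Jdelta}
\delta_hJ_hw=J_h\delta w,\qquad w\in H^1 .
\end{equation}
Thus $E_h$ preserves closed and exact forms, $J_h$ preserves coclosed and coexact
forms, and the two operators are close on smooth forms.

\begin{lem}\label{lem:intertwine}
Let $X$ be one of $G$, $G^*$, $P_\fB$, $P_{\fB^*}$, $P_\fH$, or a product of these
operators, and let $X_h$ be its discrete counterpart. Then
\begin{equation}
\|X_hJ_hf-J_hXf\|_h\lesssim h^m\|f\|_m,\qquad 0\leq m\leq r .
\end{equation}
\end{lem}
\begin{proof}
We may assume that $f$ is smooth. Write $v\approx w$ if
$\|v-w\|_h\lesssim h^m\|f\|_m$, and decompose $f=dGf+\delta G^*f+P_\fH f$. We use
\eqref{eq:reg}, \eqref{eq:JE}, and $\|G_h\|\lesssim1$ throughout.

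By \eqref{eq:Jdelta}, $J_h(\delta G^*f+P_\fH f)$ is orthogonal to $\fB_h$, and
$J_hGf\in\fB_h^*$. Hence
\[
P_{\fB_h}J_hf\approx dE_hGf\approx J_hP_\fB f,\qquad
G_hJ_hf\approx G_hdE_hGf=P_{\fB_h^*}E_hGf\approx J_hGf .
\]
Similarly, $E_h(dGf+P_\fH f)$ is orthogonal to $\fB_h^*$, and $E_hG^*f\in\fB_h$. Hence
\[
P_{\fB_h^*}J_hf\approx\delta_hJ_hG^*f=J_hP_{\fB^*}f,\qquad
G_h^*J_hf\approx G_h^*\delta_hJ_hG^*f=P_{\fB_h}J_hG^*f\approx J_hG^*f .
\]
The estimate for $P_\fH$ follows by subtraction. The estimate for products follows
because each $X$ is bounded on $H^m$ and each $X_h$ is uniformly bounded.
\end{proof}

\subsection{The Source Problem}

\begin{thm}\label{thm:error}
Problem \eqref{eq:method} has a unique solution. Let $f\in H^m$ with $0\leq m\leq r$.
Let $w$ be any of $\sigma$, $d\sigma$, $u$, $du$, $q$, and let $w_h$ be its discrete
counterpart. Then
\begin{equation}
\|w-\tr w_h\|+\|w_h\|_{s_h}\lesssim h^m\|f\|_m .
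\end{equation}
\end{thm}
\begin{proof}
Let $f_h\in V_h^k$ represent $l_h$ in the inner product $(\cdot,\cdot)_h$. By
\eqref{eq:metric}, $\|f_h-J_hf\|_h\lesssim\epsilon_h\|f\|$. The discrete Hodge
decomposition shows that \eqref{eq:method} has exactly one solution, which is given by
the discrete version of \eqref{eq:solution}. Thus $w=Xf$ and $w_h=X_hf_h$, where $X$
is a sum of operators covered by Lemma~\ref{lem:intertwine}. It follows that
$\|w_h-J_hw\|_h\lesssim h^m\|f\|_m$, and \eqref{eq:JE} completes the proof.
\end{proof}

\begin{rem}
By \eqref{eq:JE} the theorem also holds for $l_h(v)=(E_hf,v)_h$. For exact $f$ this
choice gives $d\sigma_h=E_hf$. In Darcy's problem the flux $\tr\sigma_h$ is then
$H(\mathrm{div})$-conforming, and its divergence vanishes identically outside an
$O(h)$ neighborhood of the support of $f$.
\end{rem}

\subsection{The Eigenvalue Problem}
Stability for the source problem does not exclude spurious eigenvalues. They are
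excluded by the following estimate, which uses the factor $h$ in
\eqref{eq:homotopy}.

\begin{lem}\label{lem:norm}
For all $v\in V_h$ we have $\|G_hv-J_hG\tr v\|_h\lesssim h\|v\|_h$.
\end{lem}
\begin{proof}
Let $b=P_{\fB_h}v$ and define $w$ by \eqref{eq:potential}, so that
$G_hv=P_{\fB_h^*}w$. By \eqref{eq:homotopy}, \eqref{eq:JE}, and \eqref{eq:reg},
$\|w-J_hG\tr b\|_h\lesssim h\|v\|_h$. Since $J_hG\tr b\in\fB_h^*$, we obtain
$\|G_hv-J_hG\tr b\|_h\lesssim h\|v\|_h$. Next, $v-b$ is orthogonal to
$E_hG^*\phi\in\fB_h$ for every $\phi\in L^2$. Therefore
\[
(G\tr(v-b),\phi)=(v-b,(J_h-E_h)G^*\phi)_h\lesssim h\|v\|_h\|\phi\|,
\]
so that $\|G\tr(v-b)\|\lesssim h\|v\|_h$.
\end{proof}

Let $\lambda_1\leq\lambda_2\leq\cdots$ be the nonzero eigenvalues of $d\delta+\delta d$
on $k$-forms, counted with multiplicity, and let $\lambda_{j,h}$ be those of
$d\delta_h+\delta_hd$ on $V_h^k$. A finite list is continued by $+\infty$.

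\begin{thm}\label{thm:eig}
For $0\leq k\leq N$,
\begin{equation}\label{eq:eig1}
\sup_{j\geq1}\big|\lambda_{j,h}^{-1/2}-\lambda_j^{-1/2}\big|\lesssim h .
\end{equation}
For $k\leq n$, each fixed $j$, and $h$ small enough depending on $j$,
\begin{equation}\label{eq:eig2}
|\lambda_{j,h}-\lambda_j|\leq C_j(h^{2r}+\epsilon_h).
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1.} The numbers $\lambda_j^{-1/2}$ are the singular values of the
restriction of $G$ to the forms of degrees $k$ and $k+1$, and the same is true in the
discrete case. Let $M=\tr J_h=J_h^*J_h$. This operator is nonnegative, uniformly
bounded, and preserves the degree. By the polar decomposition of $J_h$, the operators
$J_hG\tr=J_hGJ_h^*$ and $M^{1/2}GM^{1/2}$ have the same nonzero singular values in
each degree. By \eqref{eq:JE} and \eqref{eq:reg},
\[
\|(I-M)G\|+\|(I-M)G^*\|\lesssim h .
\]
Since $|1-\sqrt t|\leq|1-t|$ for $t\geq0$, the same bound holds for $M^{1/2}$. Hence
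$\|M^{1/2}GM^{1/2}-G\|\lesssim h$. Singular values change by at most the norm of a
perturbation, so Lemma~\ref{lem:norm} gives \eqref{eq:eig1}. The same comparison holds
for the restrictions of $G$ and $G_h$ to a single degree.

\emph{Step 2.} Fix a degree and put $S=G^*G$ and $S_h=G_h^*G_h$. Let $\theta>0$ be an
eigenvalue of $S$, with eigenspace $Y$. It consists of smooth exact forms, and
$Gb=\theta\,\delta b$ for $b\in Y$. Constants may now depend on $\theta$, and we write
$\zeta=h^{2r}+\epsilon_h$. For smooth $w$, the definition of $J_h$, \eqref{eq:metric},
and \eqref{eq:JE} give
\begin{equation}\label{eq:quadratic}
\|w\|^2-\|J_hw\|_h^2=\|w-\tr J_hw\|^2+\|J_hw\|_{s_h}^2+O(\epsilon_h\|w\|^2)
=O(\zeta\|w\|_r^2).
\end{equation}
Let $b\in Y$ with $\|b\|=1$. Since $J_hGb=\theta\,\delta_hJ_hb$ and $J_hb$ is within
$O(h^r)$ of $E_hb\in\fB_h$,
\[
(G_hJ_hb,J_hGb)_h=\theta\|P_{\fB_h}J_hb\|_h^2=\theta+O(\zeta).
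\]
Expanding $\|G_hJ_hb-J_hGb\|_h^2=O(h^{2r})$ and using \eqref{eq:quadratic} with $w=Gb$
yields $\|G_hJ_hb\|_h^2=\theta+O(\zeta)$. Together with Lemma~\ref{lem:intertwine}
this shows that
\begin{equation}\label{eq:quasi}
\|(S_h-\theta)J_hb\|_h\lesssim h^r,\qquad |((S_h-\theta)J_hb,J_hb)_h|\lesssim\zeta .
\end{equation}

\emph{Step 3.} By Step 1, exactly $\dim Y$ eigenvalues of $S_h$ tend to $\theta$, and
the others stay at a positive distance. Let $Q_h$ be the spectral projection onto the
former. By \eqref{eq:quasi}, $\|(I-Q_h)J_hb\|_h\lesssim h^r$. In view of
\eqref{eq:quadratic}, $Q_hJ_h$ maps $Y$ isomorphically onto the range of $Q_h$, with
$\|Q_hJ_hb\|_h\sim\|b\|$. Given an eigenvalue $\theta_h$ in this cluster, choose a
unit $b$ such that $Q_hJ_hb$ is a corresponding eigenvector. Then
\[
(\theta_h-\theta)\|Q_hJ_hb\|_h^2=((S_h-\theta)J_hb,J_hb)_h
-((S_h-\theta)J_hb,(I-Q_h)J_hb)_h=O(\zeta).
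\]
Applying this in degrees $k$ and $k+1$ proves \eqref{eq:eig2}.
\end{proof}

\section{Extension to the Surface Stokes Problem}

\paragraph{The Problem.}
Let $\Gamma$ be connected and oriented, with $n\geq2$. We identify $(n-1)$-forms with
tangential vector fields and $n$-forms with functions, so that $d$ becomes
$\operatorname{div}_\Gamma$. Let $\varepsilon_\Gamma$ be the symmetric part of the
covariant derivative, and set
\[
a(u,v)=(\varepsilon_\Gamma(u),\varepsilon_\Gamma(v))+(u,v).
\]
By Korn's inequality $a$ is coercive on the tangential fields in $H^1$. We seek a
tangential field $u\in H^1$ and a pressure $\pi\in L^2$ with mean zero such that
\begin{equation}
a(u,v)-(\pi,dv)=(f,v)\quad\forall v\in H^1,\qquad du=0 .
\end{equation}
This problem is well posed, and $\|u\|_2\lesssim\|f\|$ by elliptic regularity.

\paragraph{The Method.}
We use case (C) with $\mu=1$, $r\geq2$, and $\Gamma_h=\Gamma$. All components of
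$v\in V_h^{n-1}$ are then Lipschitz, so $\tr v$ is a tangential field in $H^1$. For a
surface in $\IR^3$ it is $\nu\times v$ up to sign. Find $u_h\in V_h^{n-1}$ and
$\pi_h\in V_h^n$ with $\pi_h\perp\fH_h^n$ such that
\begin{align}
a(\tr u_h,\tr v)+h^{-2}s_h(u_h,v)-(\pi_h,dv)_h&=(f,\tr v)
&&\forall v\in V_h^{n-1},\label{eq:stokes1}\\
(du_h,\phi)_h+(d\pi_h,d\phi)_h&=0&&\forall\phi\in V_h^n .\label{eq:stokes2}
\end{align}

\begin{thm}\label{thm:stokes}
Problem \eqref{eq:stokes1}--\eqref{eq:stokes2} has a unique solution. The velocity
$\tr u_h$ is tangential, belongs to $H^1$, and satisfies
$\operatorname{div}_\Gamma\tr u_h=0$. It does not change when a surface gradient is
added to $f$. For $1\leq m\leq r$,
\begin{equation}
\|u-\tr u_h\|+h\|u-\tr u_h\|_1\lesssim h^m\|u\|_m,\qquad
\|\pi-\tr\pi_h\|\lesssim h^{m-1}(\|u\|_m+\|\pi\|_{m-1}).
\end{equation}
\end{thm}
\begin{proof}
Put $\tn v\tn^2=\|\tr v\|_1^2+h^{-2}\|v\|_{s_h}^2$. By P1 this is a norm, and inverse
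inequalities give $\tn v\tn\lesssim h^{-1}\|v\|_h$.

\emph{Interpolation.} We first show that, for every $w\in H^m$ with $1\leq m\leq r$,
\begin{equation}\label{eq:H1}
\|w-\tr E_hw\|_1+h^{-1}\|E_hw\|_{s_h}\lesssim h^{m-1}\|w\|_m .
\end{equation}
Let $\omega\supset T\cap\Gamma$ be a geodesic ball of radius $\sim h$. On $\omega$ let
$e$ be the difference between $w$ and the pullback of the polynomial $(E_hw)_T$. The
proof of Lemma~\ref{lem:interp} gives
$\|e\|_{L^2(\omega)}\lesssim h^{m-c/2}\|w^e\|_{H^m(B_T)}$. By inverse inequalities and
\eqref{eq:BH},
$\|e\|_{H^m(\omega)}\lesssim\|w\|_{H^m(\omega)}+h^{-c/2}\|w^e\|_{H^m(B_T)}$. We insert
these bounds in the scaled inequality
$h\|e\|_{H^1(\omega)}\lesssim\|e\|_{L^2(\omega)}+h^m\|e\|_{H^m(\omega)}$, square, and
sum over $T$. Together with \eqref{eq:ext} and P2 this proves \eqref{eq:H1}.

\emph{Stability.} Taking $\phi=du_h$ and then $\phi=\pi_h$ shows that
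\eqref{eq:stokes2} is equivalent to $du_h=0$ and $d\pi_h=0$. The method is therefore a
saddle point problem on $V_h^{n-1}\times\fB_h^n$, whose first form is coercive in
$\tn\cdot\tn$. For $b\in\fB_h^n$ the form $w$ in \eqref{eq:potential} satisfies $dw=b$.
By \eqref{eq:H1} with $m=1$, \eqref{eq:reg}, and \eqref{eq:homotopy},
\begin{equation}\label{eq:infsup}
\tn w\tn\lesssim\|G\tr b\|_1+h^{-1}\|H_hb\|_h\lesssim\|b\|_h .
\end{equation}
This is the inf-sup condition, so the solution exists and is unique. By
Lemma~\ref{lem:trace}, closed discrete forms have divergence free traces. The velocity
is determined by \eqref{eq:stokes1} with closed $v$, and for such $v$ a gradient does
not contribute to $(f,\tr v)$.

\emph{The velocity.} Put $e=u-\tr u_h$. For closed $v\in V_h^{n-1}$ we have
\begin{equation}\label{eq:galerkin}
a(e,\tr v)=h^{-2}s_h(u_h,v).
\end{equation}
Since $E_hu$ is closed, we may take $v=u_h-E_hu$. This gives
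\[
\tn v\tn^2\lesssim a(u-\tr E_hu,\tr v)-h^{-2}s_h(E_hu,v),
\]
and \eqref{eq:H1} yields $\|e\|_1+h^{-1}\|u_h\|_{s_h}\lesssim h^{m-1}\|u\|_m$. Let $z$
be the Stokes velocity with load $e$. Since $e$ is divergence free,
\eqref{eq:galerkin} and \eqref{eq:H1} with $m=2$ give
\[
\|e\|^2=a(e,z-\tr E_hz)+h^{-2}s_h(u_h,E_hz)\lesssim h^m\|u\|_m\|z\|_2
\lesssim h^m\|u\|_m\|e\| .
\]

\emph{The pressure.} For all $v\in V_h^{n-1}$,
\[
(\pi_h-J_h\pi,dv)_h=-a(e,\tr v)+h^{-2}s_h(u_h,v).
\]
By \eqref{eq:infsup}, $\|\pi_h-P_{\fB_h}J_h\pi\|_h\lesssim h^{m-1}\|u\|_m$. The form
$\pi$ is exact because its mean is zero. Lemma~\ref{lem:intertwine} and \eqref{eq:JE}
now give the pressure estimate.
\end{proof}

\section{Discussion}
For scalar problems, stabilization of a cut method is mainly a matter of conditioning.
For the de Rham complex there are two separate requirements. The inner products must
satisfy P1 and P2, and the active complex must be locally acyclic. Once both hold,
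\eqref{eq:homotopy} gives the main conclusions of finite element exterior calculus
without a triangulation of the manifold. We close with three comments.
\begin{itemize}
\item The operator $d$ is the incidence operator of the background spaces and does not
involve the geometry. Errors in the geometry or in the quadrature affect only the
inner products and the load. They cannot change the cohomology as long as the active
complex is kept, and the Poincar\'e inequality persists as long as P1 holds.
\item On Cartesian grids the method uses only the unknowns of the cut elements. On
simplicial meshes it uses an additional layer of width $O(h)$, and
Remark~\ref{rem:counter} shows that some modification of the cut mesh is necessary in
general. In both cases the number of unknowns is $O(h^{-n})$.
\item The analysis is restricted to smooth closed manifolds, quasi-uniform meshes, and
a fixed polynomial degree. The threshold $h_0$ is obtained by compactness and is not
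explicit. The Stokes result assumes smooth splines and exact geometry. We report no
numerical experiments, and the practical choice of the stabilization parameters
remains to be studied.
\end{itemize}

\end{document}
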